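\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\defi}[1]{{\bf\upshape\sffamily #1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
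\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\coker}{coker}

\title{From matrix roots to the shapes of free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to scalar multiple, the Betti sequences of all finitely generated modules over an arbitrary local hypersurface ring. This proves a conjecture of Berkesch, Erman, Kummini, and Sam. Following an idea of Sam and VandeBogert, we move resolutions from an easy ring to a difficult one by an exact functor that preserves free modules. Our functor is built from matrix roots of the defining equations. It also shows that the cone of Betti tables of a graded complete intersection depends only on the field, the number of variables, and the degrees of the equations.
\end{abstract}

\maketitle

\section{Introduction}

This article applies a method from representation theory to a question from commutative algebra. The question is which sequences of ranks occur in minimal free resolutions. The method is to work over a simpler ring and transport the answer by an exact functor. We start with the question.

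\subsection{Shapes of resolutions over a hypersurface}

The \defi{Betti sequence} of a finitely generated module $M$ over a local ring $Q$ is the sequence $\beta(M) = (\beta_0, \beta_1, \dots)$ of ranks in its minimal free resolution. The non-negative rational multiples of Betti sequences form a convex cone $\cB(Q)$. It is the local counterpart of the cone of graded Betti tables studied in Boij--S\"oderberg theory \cite{BS,ES}.

Berkesch, Erman, Kummini, and Sam \cite{BEKS} described this cone for regular local rings, and then considered a hypersurface ring $Q$ of embedding dimension $n$ and multiplicity $d \ge 2$. Write $\epsilon_0,\epsilon_1,\dots$ for the coordinate vectors, and set
\begin{gather*}
\rho_{-1} = \epsilon_0, \qquad \rho_i = \epsilon_i + \epsilon_{i+1} \quad (i \ge 0),\\
\tau^d_{n-2} = \frac{d-1}{d}\,\epsilon_{n-2} + \sum_{j \ge n-1} \epsilon_j, \qquad
\tau^d_{n-1} = \frac{1}{d}\,\epsilon_{n-2} + \sum_{j \ge n-1} \epsilon_j .
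\end{gather*}
They conjectured that the closure of $\cB(Q)$ is spanned by $\rho_{-1},\dots,\rho_{n-2},\tau^d_{n-2},\tau^d_{n-1}$ \cite[Conjecture 1.6]{BEKS}. They proved that $\cB(Q)$ lies in this cone, that the conjecture holds for $n=2$, and that it holds in the limit $d \to \infty$. The conjecture is listed as open in \cite[\S 3]{ErS}, and we know of no later progress. Our first theorem proves it, and describes the cone itself as well as its closure.

\begin{theorem} \label{thm:main}
Let $(R,\fm)$ be a regular local ring of dimension $n \ge 2$, let $f \in \fm^d \setminus \fm^{d+1}$ with $d \ge 2$, and let $Q = R/(f)$. Then $\cB(Q)$ is the set of vectors
\[
a_{-1}\rho_{-1} + a_0 \rho_0 + \cdots + a_{n-2}\rho_{n-2} + u\,\tau^d_{n-2} + v\,\tau^d_{n-1}
\]
whose coefficients are non-negative rational numbers satisfying the following condition:
\begin{equation} \label{eq:star}
\text{if $a_i=0$ for some $0 \le i \le n-3$, then all coefficients to its right vanish.}
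\end{equation}
In particular, $\cB(Q)$ has dimension $n+1$, and its closure is spanned by these $n+2$ vectors.
\end{theorem}

The ring $R$ may have mixed characteristic or finite residue field, and $f$ need not be irreducible or reduced.

\subsection{Transfer functors}

Sam and VandeBogert \cite{SV} construct pure free resolutions over quadric hypersurface rings of odd rank. Their tool is an exact functor that turns equivariant free modules over a polynomial ring into free modules over the quadric. It is not monoidal. It comes from a single object with two commuting actions, one of a general linear group and one of an algebra attached to the quadric.

That object exists because the Hilbert function of a quadric is a P\'olya frequency sequence. This fails in degree $d \ge 3$, since $1 + q + \cdots + q^{d-1}$ then has non-real zeros. We keep their strategy and change the object. If $Y$ is a $t \times t$ matrix with $Y^d = f \cdot I$, then $Q^t$ carries commuting actions of $Q$ and of $\bbz[y]/(y^d)$. The resulting functor multiplies all Betti numbers by $t$, which does not affect a cone. The construction works for any number of equations.

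\begin{theorem} \label{thm:graded}
Let $\kk$ be a field and let $f_1,\dots,f_c \in \kk[x_1,\dots,x_n]$ be a homogeneous regular sequence of degrees $d_1,\dots,d_c \ge 2$. The rings
\[
\kk[x_1,\dots,x_n]/(f_1,\dots,f_c) \qquad \text{and} \qquad \kk[y_1,\dots,y_n]/(y_1^{d_1},\dots,y_c^{d_c})
\]
have the same cone of graded Betti tables.
\end{theorem}

In the local setting we can also remove the extra variables. For a complete intersection containing a field whose equations have initial forms that are a regular sequence, Theorem~\ref{thm:CI} expresses the cone explicitly in terms of the Artinian ring $\kk[y_1,\dots,y_c]/(y_1^{d_1},\dots,y_c^{d_c})$.

The proofs rest on two classical constructions. Matrix roots of forms come from generalized Clifford algebras \cite{Childs}, and were used in \cite{BaH,HUB} to construct Ulrich modules. Bruns \cite{Bruns} showed how to continue a resolution to the right with small ranks. His method needs modules that are locally free in low codimension, which is not automatic when the singularity is not isolated. The point that joins the two constructions is Proposition~\ref{prop:roots}: after a redundant choice of generators for the Clifford algebra, every transferred module is a vector bundle on the punctured spectrum.

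There are earlier transfer results of a similar kind. Eisenbud and Schreyer \cite{ES2} use Ulrich sheaves to compare cones of cohomology tables, and Eisenbud and Erman \cite{EEr} compare cones of perfect complexes with finite length homology. Commuting forms with coefficients in a division algebra appear in recent work on the Eisenbud--Green--Harris conjecture \cite{OAI}. We do not use these results.

\subsection{Future directions}

For two or more equations, our results reduce the problem to monomial rings but do not solve it there, except in the case of Example~\ref{ex:two-quadrics}. We also do not describe the graded cone of $\kk[y_1,\dots,y_n]/(y_1^d)$, which by Theorem~\ref{thm:graded} governs all hypersurfaces of degree $d$. Finally, we do not know if Theorem~\ref{thm:CI} has an analogue in mixed characteristic.

\subsection{Outline}

\S\ref{sec:prelim} fixes notation and recalls a lemma on basic elements.

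\S\ref{sec:transfer} constructs the transfer functors and proves Theorem~\ref{thm:graded}.

\S\ref{sec:bruns} proves the form of Bruns' theorem that we need, in which the resolution stays minimal.

\S\ref{sec:cones} combines the two to prove Theorem~\ref{thm:main} and its extension to complete intersections.

\section{Preliminaries} \label{sec:prelim}

Local rings are Noetherian and modules are finitely generated. The zero module has infinite depth. We use \cite{BH} for standard facts on depth and multiplicity.

\subsection{Rank sequences} \label{ss:ranks}

Let $(Q,\fm)$ be a Cohen--Macaulay local ring of dimension $D$. We write $\Omega^i M$ for the $i$th syzygy module in the minimal free resolution of $M$, with $\Omega^0M = M$. Let $e(M)$ be the multiplicity of $M$ in dimension $D$, so that $e(M)=0$ if $\dim M < D$. Define the \defi{rank} of $M$ by $r(M) = e(M)/e(Q)$. It is additive on short exact sequences. If $M$ is free of rank $r$ at every minimal prime, then $r(M)=r$.

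The \defi{rank sequence} of $M$ is given by $r_i(M) = r(\Omega^i M)$ for $i \ge 0$. It determines the Betti sequence, since
\begin{equation} \label{eq:betti-rank}
\beta_i(M) = r_i(M) + r_{i+1}(M).
\end{equation}
Let $\cR(Q)$ be the cone of non-negative rational multiples of rank sequences.

For $i \ge 1$, the module $\Omega^iM$ embeds in a free module, so $r_i(M)=0$ only if $\Omega^iM=0$. The module $\Omega^DM$ is maximal Cohen--Macaulay (MCM), where we allow MCM modules to be zero.

If $L$ is MCM and $z$ is a system of parameters generating a reduction of $\fm$, then $e(L)$ is the length of $L/zL$. Such a $z$ exists after enlarging the residue field, so $e(L) \ge \beta_0(L)$.

\subsection{Matrix factorizations} \label{ss:mf}

Let $(R,\fm)$ be regular, let $0 \ne f \in \fm^2$, and let $Q=R/(f)$. We use the following results of Eisenbud \cite{Eis}. Suppose that $\varphi$ and $\psi$ are $b \times b$ matrices with entries in $\fm$ and that $\varphi\psi = \psi\varphi = f \cdot I$. Then $\coker \varphi$ is an MCM $Q$-module whose minimal free resolution is
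\[
\cdots \xrightarrow{\varphi} Q^b \xrightarrow{\psi} Q^b \xrightarrow{\varphi} Q^b.
\]
Every MCM $Q$-module without a free summand has this form.

\subsection{Basic elements}

The next lemma is a version of a theorem of Eisenbud and Evans \cite{EEv}. We include their argument because we need control of the element modulo $\fm$.

\begin{lemma} \label{lem:basic}
Let $(Q,\fm)$ be a local ring and let $0 \le j < \dim Q$. Let $L$ be a module that is free of a fixed rank $r>j$ at every prime of height at most $j$. For each $w_0 \in L$, there is $w \in w_0 + \fm L$ that is nonzero in $L \otimes \kappa(\fp)$ for every prime $\fp$ of height at most $j$.
\end{lemma}

\begin{proof}
For a tuple $g = (g_0,\dots,g_s)$ in $L$, let $\delta_\fp(g)$ be the dimension of its span in $L \otimes \kappa(\fp)$. Call $g$ \emph{good} if $g_0 \in w_0+\fm L$, the other $g_i$ lie in $\fm L$, and
\[
\delta_\fp(g) \ge \min(s+1,\ j+1-\hgt \fp) \qquad \text{whenever } \hgt \fp \le j.
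\]
Since $\hgt \fm > j$, the tuple consisting of $w_0$ and a set of generators of $\fm L$ is good. A good tuple with $s=0$ proves the lemma. So it suffices to shorten a good tuple with $s \ge 1$.

Consider $g' = (g_0 + a_0g_s, \dots, g_{s-1} + a_{s-1}g_s)$ with $a_i \in Q$. We have $\delta_\fp(g') \ge \delta_\fp(g)-1$. Hence $g'$ satisfies the required inequality at $\fp$ unless
\[
\delta_\fp(g) = j+1-\hgt \fp \le s.
\]
Call such a prime \emph{critical}. If $\fp$ is critical and $\fq \subsetneq \fp$, then $\delta_\fq(g) > \delta_\fp(g)$ because $g$ is good. On the open set where $L$ is free of rank $r$, the loci $\{\delta(g) \le v\}$ are closed, and each critical prime is a generic point of one of them. So there are finitely many critical primes.

List them in order of weakly decreasing height. We adjust the $a_i$ so that $\delta_\fp(g') = \delta_\fp(g)$ at each of them in turn. Suppose that this fails at $\fp$. Then $\delta_\fp(g') < s$, so some $g'_i$ lies in the span of the other entries of $g'$ in $L \otimes \kappa(\fp)$. No earlier prime in the list is contained in $\fp$, so some $b \notin \fp$ lies in all of the earlier primes. Replace $a_i$ by $a_i + b$. This adds $g_s$ to the span at $\fp$ and changes nothing at the earlier primes. At the end, $g'$ is good.
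\end{proof}

\section{Transfer functors} \label{sec:transfer}

In this section we construct a free module on which the equations of a complete intersection have commuting roots. We then use it to move resolutions in both directions.

\subsection{Matrix roots}

We begin with the universal case, which is the Clifford construction of \cite{Childs,BaH}.

\begin{lemma} \label{lem:clifford}
Let $d \ge 2$ and let $\ell_{i,a}$ be variables, where $1 \le i \le s$ and $a \in \bbz/d$. Put $F = \sum_i \prod_a \ell_{i,a}$. There are square integer matrices $C_{i,a}$ such that $Y = \sum_{i,a} \ell_{i,a} C_{i,a}$ satisfies
\[
Y^d = F \cdot I \qquad \text{and} \qquad \sum_{k=0}^{d-1} Y^k C_{i,a} Y^{d-1-k} = \frac{\partial F}{\partial \ell_{i,a}} \cdot I .
\]
\end{lemma}

\begin{proof}
Let $\zeta \in \mathbb{C}$ be a primitive $d$th root of unity. Let $V$ be the free module over $\bbz[\zeta][\ell_{i,a}]$ with basis $\{v_a \mid a \in \bbz/d\}$. Define operators on $V$ by
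\[
\Delta v_a = \zeta^a v_a, \qquad P_i v_a = \ell_{i,a} v_{a+1}.
\]
Then $\Delta^d = 1$, $P_i^d = \prod_a \ell_{i,a}$, and $\Delta P_i = \zeta P_i \Delta$. On $V^{\otimes s}$, set
\[
X_i = \Delta^{\otimes (i-1)} \otimes P_i \otimes 1^{\otimes (s-i)}.
\]
For $i<j$ we have $X_jX_i = \zeta X_iX_j$. The Gaussian binomial coefficients $\binom{d}{k}_\zeta$ vanish for $0<k<d$. Induction on $s$ therefore gives $(\sum_i X_i)^d = \sum_i X_i^d = F \cdot I$.

Take $Y = \sum_i X_i$, and use a $\bbz$-basis of $\bbz[\zeta]$ to write it as a matrix over $\bbz[\ell_{i,a}]$. The second identity is the derivative of the first with respect to $\ell_{i,a}$.
\end{proof}

Now let $(R,\fm)$ be a regular local ring or a standard graded polynomial ring, with $\fm = (x_1,\dots,x_n)$. Let $f_i \in \fm^{d_i}$ for $1 \le i \le c$, where $d_i \ge 2$. In the graded case we assume that $f_i$ is homogeneous of degree $d_i$. Put $Q = R/(f_1,\dots,f_c)$ and $e = d_1 \cdots d_c$.

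\begin{prop} \label{prop:roots}
For some $t \ge 1$, there are commuting $t \times t$ matrices $Y_1,\dots,Y_c$ over $R$ with the following properties.
\begin{enumerate}
\item The entries of $Y_i$ lie in $\fm$, and are linear forms in the graded case. We have $Y_i^{d_i} = f_i \cdot I$.
\item Let $y_i$ act on $Q^t$ by $Y_i$. For every prime $\fp$ of $Q$ other than $\fm Q$, the module $Q_\fp^t$ is free of rank $t/e$ over $Q_\fp[y_1,\dots,y_c]/(y_1^{d_1},\dots,y_c^{d_c})$.
\end{enumerate}
\end{prop}

\begin{proof}
First suppose that $c=1$, and drop the subscripts.

\textbf{Proof of (1):} Write $f$ as a sum of products of $d$ elements of $\fm$, taken to be linear in the graded case. For each $j$, add the two terms
\[
x_j \cdot x_j \cdots x_j \qquad \text{and} \qquad (-x_j) \cdot x_j \cdots x_j,
\]
which cancel. Specializing Lemma~\ref{lem:clifford} to this expression for $f$ gives $Y$.

\textbf{Proof of (2):} Choose $x_j \notin \fp$. Apply the second identity of Lemma~\ref{lem:clifford} to one factor of the term $x_j \cdots x_j$. Its right side is $x_j^{d-1} \cdot I$, which is invertible over $Q_\fp$. So $W = Q_\fp^t$ has a $Q_\fp$-linear endomorphism $h$ with $\sum_{k=0}^{d-1} Y^k h Y^{d-1-k} = I$. Put $B = Q_\fp[y]/(y^d)$ and define
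\[
\sigma \colon W \to B \otimes_{Q_\fp} W, \qquad \sigma(w) = \sum_{k=0}^{d-1} y^k \otimes h Y^{d-1-k} w .
\]
Since $y^d = 0$ in $B$ and $Y^d=0$ on $W$, we have $\sigma(Yw) = y \sigma(w)$. The choice of $h$ says that $\sigma$ is a section of the action map $B \otimes_{Q_\fp} W \to W$. Hence $W$ is a projective $B$-module. The ring $B$ is local, so $W$ is free, and its rank is $t/d$.

For general $c$, construct a free $R$-module with an operator $Y_i$ for each $f_i$ separately. Take the tensor product of these modules over $R$, with $Y_i$ acting on the $i$th factor. Both properties pass to the tensor product.
\end{proof}

We write $U$ for the module $R^t$ together with these operators.

\subsection{The graded case}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Call the two rings $Q$ and $Q'$, and put $R = \kk[x_1,\dots,x_n]$. A finite extension $\kk'$ of $\kk$ changes neither cone. Indeed, extension of scalars preserves Betti tables, and restriction of scalars multiplies them by $[\kk':\kk]$. After such an extension and a linear change of variables, we may assume that $f_1,\dots,f_c,x_{c+1},\dots,x_n$ is a regular sequence.

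Let $R' = \kk[y_1,\dots,y_n]$ act on $U$, with $y_i$ acting by $Y_i$ for $i \le c$ and by $x_i$ for $i>c$. The sequence $y_1^{d_1},\dots,y_c^{d_c},y_{c+1},\dots,y_n$ is regular on $U$ with quotient of finite length. So $U$ is a finitely generated $R'$-module of depth $n$, and hence is free. Its Hilbert series is $t/(1-q)^n$, so it has $t$ generators, all of degree $0$. Therefore
\[
\ol{U} = U/(f_1,\dots,f_c)U = U/(y_1^{d_1},\dots,y_c^{d_c})U
\]
is free over $Q$ and over $Q'$, in each case on $t$ generators of degree $0$.

The functor $M \mapsto M \otimes_Q \ol{U}$ from graded $Q$-modules to graded $Q'$-modules is exact. It sends $Q(-j)$ to $Q'(-j)^t$. It sends a map $Q(-j) \to Q(-j')$ with $j>j'$ to a matrix with entries of positive degree. So it preserves minimal free resolutions and multiplies Betti tables by $t$. The same holds with $Q$ and $Q'$ exchanged.
\end{proof}

Erman and Sam \cite[\S 3]{ErS} ask for the cone of tables of high syzygies over a graded complete intersection. For MCM modules, the number of variables is irrelevant.

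\begin{cor}
Let $Q = \kk[x_1,\dots,x_n]/(f_1,\dots,f_c)$ be as in Theorem~\ref{thm:graded}. The cone of Betti tables of graded MCM $Q$-modules equals the cone of Betti tables over $\kk[y_1,\dots,y_c]/(y_1^{d_1},\dots,y_c^{d_c})$. If $c=1$ and $d=d_1$, then it is spanned by the tables of free modules and by the pure tables with all Betti numbers $1$ and degree sequence
\[
j,\ j+a,\ j+d,\ j+d+a,\ j+2d,\ \dots \qquad (j \in \bbz,\ 1 \le a \le d-1).
\]
\end{cor}

\begin{proof}
The module $M \otimes_Q \ol{U}$ is finitely generated over both $Q$ and $Q'$, so it has the same depth over each. Over $Q$ it is $M^t$. Thus the functors above preserve the MCM property, and we may replace $Q$ by $Q'$.

Reducing an MCM $Q'$-module modulo $y_{c+1},\dots,y_n$ preserves its Betti table. So does tensoring a module over the Artinian ring with $\kk[y_{c+1},\dots,y_n]$, and the result is MCM. Finally, a graded $\kk[y]/(y^d)$-module is a direct sum of shifts of the modules $\kk[y]/(y^a)$.
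\end{proof}

\subsection{The local case} \label{ss:local}

Let $R = \kk[[x_1,\dots,x_n]]$, and let $f_1,\dots,f_c$ be a regular sequence with $f_i$ of order $d_i \ge 2$. We call $Q = R/(f_1,\dots,f_c)$ a \defi{strict complete intersection} if the initial forms of the $f_i$ are also a regular sequence. Put
\[
P = \kk[y_1,\dots,y_c], \qquad A = P/(y_1^{d_1},\dots,y_c^{d_c}).
\]

\begin{definition}
The \defi{transfer functor} from $A$-modules to $Q$-modules is $\Phi(N) = U \otimes_P N$.
\end{definition}

The result is a $Q$-module because $f_i$ acts on $U$ as $y_i^{d_i}$, which kills $N$.

\begin{prop} \label{prop:Phi}
Let $N$ be an $A$-module.
\begin{enumerate}
\item The functor $\Phi$ is exact and preserves minimal free resolutions. We have $r_i(\Phi(N)) = t \cdot r_i(N)$ for all $i$.
\item The module $\Phi(N)$ is MCM, and it is free of rank $t \cdot r(N)$ at every non-maximal prime.
\item If $Q$ is strict, then the rank sequence of every MCM $Q$-module lies in $\cR(A)$.
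\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Proof of (1):} The module $U$ is finitely generated over the local ring $R[y_1,\dots,y_c]/(y_i^{d_i}-f_i)$. The sequence $y_1^{d_1},\dots,y_c^{d_c}$ is regular on $U$, so $y_1,\dots,y_c$ is too. Hence $\Tor^P_i(U,\kk)=0$ for $i>0$. By induction on length, the same holds with any $A$-module in place of $\kk$. So $\Phi$ is exact.

We have $\Phi(A) = Q^t$, and the entries of each $Y_i$ lie in $\fm$. Thus $\Phi$ preserves minimal free resolutions and commutes with taking syzygies. The function $N \mapsto r(\Phi(N))$ is additive, so it is a multiple of the length of $N$. Taking $N=A$ shows that it equals $t \cdot r(N)$.

\textbf{Proof of (2):} The module $\Phi(N)$ is filtered by copies of $U/(y_1,\dots,y_c)U$, which has depth $n-c$. So it is MCM. At a non-maximal prime $\fp$, Proposition~\ref{prop:roots}(2) gives $\Phi(N)_\fp \cong (Q_\fp \otimes_\kk N)^{t/e}$. Since $A$ has length $e$, this is free of the stated rank.

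\textbf{Proof of (3):} A finite extension of $\kk$ preserves rank sequences. It does not change $\cR(A)$, by restriction of scalars. So we may assume that $z = (x_{c+1},\dots,x_n)$ extends the initial forms of the $f_i$ to a regular sequence. Then $z$ is a system of parameters of $Q$ that generates a reduction of its maximal ideal, and $Q/zQ$ is a strict complete intersection of length $e$.

Let $L$ be an MCM $Q$-module. Its syzygy modules are MCM, and $\Omega^i(L/zL) \cong \Omega^iL/z\Omega^iL$ over $Q/zQ$. By \S\ref{ss:ranks}, the modules $L$ and $L/zL$ have the same rank sequence. So we may assume that $Q$ is Artinian of length $e$.

Put $\ol{U} = \Phi(A) = Q^t$, which has dimension $te$ over $\kk$. By (1), the module $\ol{U}/(y_1,\dots,y_c)\ol{U} = \Phi(\kk)$ has rank $t/e$, and hence has dimension $t$. So $\ol{U}$ is generated by $t$ elements over $A$. Comparing dimensions gives $\ol{U} \cong A^t$. We also have $(y_1,\dots,y_c)\ol{U} \subseteq \fm \ol{U}$, and both subspaces have codimension $t$, so they are equal.

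It follows that $L \mapsto L \otimes_Q \ol{U}$ is an exact functor from $Q$-modules to $A$-modules that preserves minimal free resolutions. It multiplies lengths by $t$. Since $Q$ and $A$ have the same length, it multiplies rank sequences by $t$.
\end{proof}

\section{Continuing a resolution to the right} \label{sec:bruns}

Transfer controls the MCM part of a resolution. In this section we show that the part before it can be chosen almost freely. The argument is that of Bruns \cite{Bruns}, arranged so that each step is minimal. Throughout, $(Q,\fm)$ is a Cohen--Macaulay local ring of dimension $D \ge 1$.

\begin{definition}
Let $1 \le p \le D$. A nonzero module $N$ is \defi{$p$-admissible} if it is free of one fixed rank at all primes of height less than $p$, and $\depth N_\fp \ge p$ at all other primes.
\end{definition}

Nonzero free modules are $p$-admissible for all $p$. A nonzero MCM module that is free of constant rank at the non-maximal primes is $D$-admissible.

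\begin{lemma} \label{lem:step}
Let $N$ be $p$-admissible and let $r \ge p-1$ be an integer. There is a module $N'$ of rank $r$ with $\Omega N' \cong N$. If $p \ge 2$, we can take $N'$ to be $(p-1)$-admissible.
\end{lemma}

\begin{proof}
Call a map $\iota \colon N \to F$ to a finite free module \emph{suitable} if $\iota(N) \subseteq \fm F$ and $\iota_\fp$ is split injective whenever $\hgt \fp < p$. The associated primes of $N$ are minimal primes of $Q$, so a suitable map is injective. Its cokernel is free of a fixed rank at all primes of height less than $p$.

Generators of $\fm \cdot \Hom(N,Q)$ are the components of a suitable map, because primes of height less than $p$ are not maximal. By adding zero components, we may assume that the cokernel $L$ has rank at least $r$.

Suppose that the rank of $L$ exceeds $r$. Apply Lemma~\ref{lem:basic} with $j=p-1$, taking $w_0 \in L$ to be the image of a basis element of $F$. The resulting $w$ lifts to an element $\tilde{w} \in F \setminus \fm F$, so $F/Q\tilde{w}$ is free. At a prime of height less than $p$, the element $w$ generates a free summand of $L_\fp$. Hence $N \to F/Q\tilde{w}$ is again suitable, and the rank of its cokernel is one less.

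Repeating this, we reach a suitable map whose cokernel $N'$ has rank $r$. Since $N \subseteq \fm F$, we have $\Omega N' \cong N$ and $N' \neq 0$. At primes of height at least $p$, the depth lemma gives $\depth N'_\fp \ge p-1$. At all other primes, $N'$ is free of rank $r$. So $N'$ is $(p-1)$-admissible when $p \ge 2$.
\end{proof}

\begin{theorem} \label{thm:bruns}
Let $N$ be $p$-admissible, and let $r_0,\dots,r_{p-1}$ be integers with $r_i \ge i$. There is a module $M$ with $\Omega^pM \cong N$ and $r_i(M) = r_i$ for $0 \le i < p$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:step} $p$ times, with ranks $r_{p-1},\dots,r_0$ in turn.
\end{proof}

\section{Cones of Betti sequences} \label{sec:cones}

\subsection{Hypersurface rings}

Let $Q = R/(f)$ be as in Theorem~\ref{thm:main}. It has dimension $n-1$ and multiplicity $d$. Take $Y$ from Proposition~\ref{prop:roots}, and set
\[
N_a = \coker(Y^a \colon R^t \to R^t) \qquad (1 \le a \le d-1).
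\]
In the setting of \S\ref{ss:local}, this module is $\Phi(\kk[y]/(y^a))$. The formula also makes sense when $R$ contains no field.

\begin{lemma} \label{lem:Na}
The $Q$-module $N_a$ is $(n-1)$-admissible. It has rank $ta/d$, and all of its Betti numbers equal $t$.
\end{lemma}

\begin{proof}
Apply \S\ref{ss:mf} to the pair $(Y^a,Y^{d-a})$. This shows that $N_a$ is MCM and gives its Betti numbers. At a non-maximal prime, Proposition~\ref{prop:roots}(2) gives $(N_a)_\fp \cong (Q_\fp[y]/(y^a))^{t/d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Necessity:} The inequalities here are those of \cite{BEKS}; we derive them for completeness. Let $M$ be a module. Write $\Omega^{n-1}M = Q^g \oplus L$, where $L$ has no free summand. By \S\ref{ss:mf}, all Betti numbers of $L$ equal one integer $b \ge 0$. Put $x = r(L)$, so that $r(\Omega L) = b-x$. Both $L$ and $\Omega L$ are MCM with $b$ minimal generators, so each has multiplicity at least $b$. Therefore
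\[
\frac{b}{d} \le x \le \frac{(d-1)b}{d}.
\]
Choose rational $u,v \ge 0$ with $u+v=b$ and $(d-1)u+v = dx$. Then \eqref{eq:betti-rank} gives
\begin{equation} \label{eq:decomp}
\beta(M) = \sum_{i=0}^{n-2} r_i(M)\,\rho_{i-1} + g\,\rho_{n-2} + u\,\tau^d_{n-2} + v\,\tau^d_{n-1}.
\end{equation}
If $r_i(M)=0$ for some $1 \le i \le n-2$, then $\Omega^iM=0$, so all later coefficients vanish. This is condition \eqref{eq:star}.

\textbf{Sufficiency:} Take coefficients satisfying \eqref{eq:star}. After scaling, we may assume that they are integers divisible by $t$, and that each nonzero one is at least $n$.

Suppose that one of $a_{n-2}$, $u$, $v$ is nonzero. Then $a_0,\dots,a_{n-3}$ are nonzero by \eqref{eq:star}. By Lemma~\ref{lem:Na}, the module
\[
N = Q^{\oplus a_{n-2}} \oplus N_{d-1}^{\oplus u/t} \oplus N_1^{\oplus v/t}
\]
is $(n-1)$-admissible. Theorem~\ref{thm:bruns} gives a module $M$ with $\Omega^{n-1}M \cong N$ and $r_i(M) = a_{i-1}$ for $0 \le i \le n-2$. The sum of the last two summands of $N$ has rank $((d-1)u+v)/d$, and all of its Betti numbers equal $u+v$. The calculation \eqref{eq:decomp} shows that $\beta(M)$ is the given vector.

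Now suppose that $a_{n-2}=u=v=0$. If $a_0,\dots,a_{n-3}$ also vanish, take $M = Q^{\oplus a_{-1}}$. Otherwise let $p \ge 1$ be largest with $a_{p-1} \ne 0$. Then $a_0,\dots,a_{p-1}$ are nonzero. Apply Theorem~\ref{thm:bruns} to $N = Q^{\oplus a_{p-1}}$, with $r_i = a_{i-1}$ for $i<p$.

\textbf{The closure:} Condition \eqref{eq:star} holds when all coefficients are positive. So $\cB(Q)$ is dense in the cone spanned by the $n+2$ vectors. Their linear span has basis $\epsilon_0,\dots,\epsilon_{n-1},\sum_{j \ge n}\epsilon_j$, so it has dimension $n+1$.
\end{proof}

\begin{example}
Let $n=4$. Apply Theorem~\ref{thm:bruns} to $N_a^{\oplus m}$ with $(r_0,r_1,r_2) = (0,1,2)$. For every $m \ge 1$ we get an ideal $J \subset Q$ with three generators such that
\[
\beta(Q/J) = \Bigl(1,\ 3,\ 2+\frac{mta}{d},\ mt,\ mt,\ \dots\Bigr).
\]
Divide by $mt$ and let $m \to \infty$. The limit is $\tau^d_3$ when $a=1$, and $\tau^d_2$ when $a=d-1$.
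\end{example}

\subsection{Complete intersections}

We return to the notation of \S\ref{ss:local}. By \eqref{eq:betti-rank}, the cone $\cB(Q)$ is the image of $\cR(Q)$ under a fixed linear map, so it is enough to describe $\cR(Q)$.

\begin{theorem} \label{thm:CI}
Let $Q = \kk[[x_1,\dots,x_n]]/(f_1,\dots,f_c)$ be a strict complete intersection of dimension $D = n-c$, with $f_i$ of order $d_i \ge 2$. Let $A = \kk[y_1,\dots,y_c]/(y_1^{d_1},\dots,y_c^{d_c})$. A sequence $(r_0,r_1,\dots)$ of non-negative rational numbers lies in $\cR(Q)$ if and only if the following hold.
\begin{enumerate}
\item The sequence $(r_D,r_{D+1},\dots)$ lies in $\cR(A)$.
\item If $r_i=0$ for some $1 \le i < D$, then $r_{i+1}=0$.
\end{enumerate}
In particular, $\cB(Q)$ depends only on $\kk$, $n$, and $d_1,\dots,d_c$.
\end{theorem}

\begin{proof}
For the rank sequence of a module $M$, condition (1) is Proposition~\ref{prop:Phi}(3) applied to $\Omega^DM$. Condition (2) was noted in \S\ref{ss:ranks}.

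Conversely, take a sequence satisfying (1) and (2). If $D=0$, it lies in $\cR(Q)$ by Proposition~\ref{prop:Phi}(1). So assume that $D \ge 1$.

Suppose that $r_D>0$. Then $r_1,\dots,r_{D-1}$ are positive by (2). After scaling, we may assume that $(r_D,r_{D+1},\dots)$ is the rank sequence of $\Phi(N)$ for an $A$-module $N$. Replacing $N$ by a direct sum of copies and scaling again, we may also assume that $r_i$ is an integer with $r_i \ge i$ for $i<D$. By Proposition~\ref{prop:Phi}(2), the module $\Phi(N)$ is $D$-admissible. Now apply Theorem~\ref{thm:bruns}.

Suppose that $r_D=0$. An $A$-module of rank $0$ is zero, so $r_i=0$ for all $i \ge D$. If $r_i=0$ for all $i \ge 1$, the sequence is a multiple of the rank sequence of $Q$. Otherwise let $p$ be the last index with $r_p>0$. After scaling, apply Theorem~\ref{thm:bruns} to the free module of rank $r_p$.
\end{proof}

\begin{remark}
Strictness was used only for the necessity of (1). So for any regular sequence $f_1,\dots,f_c$ of these orders, $\cR(Q)$ contains the cone described in the theorem.
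\end{remark}

\begin{example} \label{ex:two-quadrics}
Let $c=2$ and $d_1=d_2=2$. A non-free indecomposable $A$-module is killed by $(y_1,y_2)^2$, so Kronecker's classification of matrix pencils applies \cite[\S 4.3]{Benson}. The modules of odd length are the syzygies and cosyzygies $\Omega^j\kk$ for $j \in \bbz$, and $\Omega^j\kk$ has length $2|j|+1$. A module of even length $2m$ has $m$ generators, so its syzygy module is again indecomposable of length $2m$. Hence $\cR(A)$ is spanned by
\[
(1,0,0,\dots), \qquad (1,1,1,\dots), \qquad \bigl(2|i-j|+1\bigr)_{i \ge 0} \quad (j \ge 0).
\]
With Theorem~\ref{thm:CI}, this gives all Betti sequences, up to scalar multiple, over a strict complete intersection of two equations of order $2$ in any number of variables.
\end{example}

\end{document}
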